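# A short proof of stability and concentration for the extended Kalman–Bucy filter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Moral, Kurtzmann and Tugaut proved that the extended Kalman–Bucy filter of a contractive, fully observed signal concentrates around the signal and forgets its initial condition exponentially fast. We derive both theorems from one linear Itô inequality for a smoothed norm of the filtering error. The only probabilistic tools are Itô's formula and the exponential supermartingale. The proof also gives a larger forgetting rate under weaker hypotheses.

## 1. Setting and known results

We write $|\cdot|$ for the Euclidean and Frobenius norms, $\|\cdot\|$ for the operator norm, and a prime for transposition. The signal $X_t\in\mathbb R^n$ and the observation $Y_t$ satisfy
$$
dX_t=A(X_t)\,dt+R_1^{1/2}dW_t,\qquad dY_t=BX_t\,dt+R_2^{1/2}dV_t,\qquad Y_0=0 .
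$$
Here $R_1,R_2$ are positive definite and $(W,V)$ is a standard Brownian motion. The vector $X_0$ is Gaussian (possibly constant) and independent of $(W,V)$. Let $\mathcal F_t\subset\mathcal G_t$ be the completed filtrations of $Y$ and of $(X_0,W,V)$.

Let $J$ be the Jacobian of $A$. We make the standing assumptions of [1]: for some $\lambda,\rho>0$ and $\kappa\ge0$,
$$
J(x)+J(x)'\preceq-\lambda I,\qquad \|J(x)-J(y)\|\le\kappa|x-y|,\qquad B'R_2^{-1}B=\rho I. \tag{1}
$$
Integrating the first condition along a segment gives
$$
\langle x-y,A(x)-A(y)\rangle\le-\tfrac\lambda2|x-y|^2. \tag{2}
$$

A *filter* is a solution of
$$
d\hat X_t=A(\hat X_t)\,dt+P_tB'R_2^{-1}(dY_t-B\hat X_t\,dt),\qquad
\dot P_t=J(\hat X_t)P_t+P_tJ(\hat X_t)'+R_1-\rho P_t^2,
$$
started from any deterministic vector $\hat X_0$ and covariance matrix $P_0\succeq0$. Let $(\check X,\check P)$ be a second filter driven by the same $Y$. Let $x_t$ solve $\dot x_t=A(x_t)$ with $x_0=X_0$. Put
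$$
E_t=X_t-\hat X_t,\qquad \Delta_t=|\hat X_t-\check X_t|^2+|P_t-\check P_t|^2,
$$
$$
r=\operatorname{tr}R_1,\qquad K=\frac{2\kappa r}{\lambda},\qquad \mu=\frac{\rho r}{\lambda^2},\qquad
w_t=\frac2\lambda\Big[r(1+2\mu)+2\rho(\operatorname{tr}P_0)^2\big(e^{-\lambda t/2}-e^{-\lambda t}\big)\Big].
$$

In [1], $\lambda=\lambda_{\partial A}$ is the best constant in (1), and (2) is written with a constant $\lambda_A\ge\lambda/2$. Letting $y\to x$ there gives $J+J'\preceq-2\lambda_AI$, so in fact $\lambda_A=\lambda/2$. With this substitution, the two main theorems of [1] read as follows.

**Theorem A** ([1, Theorem 1.1]). *Let $X_0$ be constant, let $t,z\ge0$, and put $\varpi(z)=\frac{e^2}{\sqrt2}(\frac12+\sqrt z+z)$. Each of the events*
$$
|X_t-x_t|^2\le 2\varpi(z)\,r/\lambda,\qquad |E_t|^2\le2e^{-\lambda t}|E_0|^2+4\varpi(z)\,w_t
$$
*has probability greater than $1-e^{-z}$.*

**Theorem B** ([1, Theorem 1.2]). *For every $m\ge1$, $\sup_t\mathbb E\Delta_t^m<\infty$. Suppose further that, for some $\alpha>1$,*
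$$
K<\lambda,\qquad 4\rho<\lambda,\qquad 8e\alpha\sqrt{\rho/\lambda}\;\frac r\lambda\,(1+2\mu)<1. \tag{3}
$$
*Put $\delta=\frac12\sqrt{\lambda/\rho}$ and $\Lambda=\lambda-K-\sqrt{\lambda\rho}+\frac34\rho$. For every $\epsilon\in(0,1]$ there is a time $s$ such that, for all $t\ge s$,*
$$
\mathbb E\big(\Delta_t^{\delta/2}\mid\mathcal F_s\big)^{2/\delta}\le Z_s\,e^{-(1-\epsilon)\Lambda(t-s)}\Delta_s\quad\text{a.s.},
$$
*where $Z$ is a process with $\sup_t\mathbb EZ_t^{\alpha\delta}<\infty$.*

Theorem B is the main contribution of [1], and I know of no other proof of it.

Concentration has been developed further. Karvonen, Bonnabel, Moulines and Särkkä [2] extend the squared-error method of [1] to error bounds for more general filters and models. For the signal deviation $X_t-x_t$, the papers [3, 4] use a spherically averaged moment generating function and obtain tails that can be sharper in high dimension. These results do not compare two filters. General criteria for contraction under common noise are given in [5], and applying them requires finding a contracting metric.

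## 2. What is new

The main contribution is the proof in Sections 3–5, which uses no result of [1]. It yields the following stronger statements.

**Theorem 1.** *For $t,z\ge0$, each of the events*
$$
|X_t-x_t|\le2(1+\sqrt z)\sqrt{r/\lambda},\qquad |E_t|\le e^{-\lambda t/2}|E_0|+(1+\sqrt z)\sqrt{2w_t}
$$
*has probability at least $1-e^{-z}$. Moreover, $\sup_t\mathbb Ee^{\theta|E_t|}<\infty$ and $\sup_t\mathbb E\Delta_t^m<\infty$ for all $\theta,m>0$.*

**Theorem 2.** *Suppose that*
$$
K\le\lambda,\qquad4\rho\le\lambda,\qquad\mu\le1/40. \tag{4}
$$
*Put $\gamma=\lambda-0.7K-\frac13\sqrt{\lambda\rho}$ and $s_0=\lambda^{-1}\log(1+250\lambda\operatorname{tr}P_0/r)$. For all $p>0$ and $t\ge s\ge s_0$,*
$$
\mathbb E(\Delta_t^p\mid\mathcal F_s)^{1/p}\le Z_s\,e^{-(\gamma-p\rho)(t-s)}\Delta_s\quad\text{a.s.},
\qquad Z_s=\mathbb E\big(e^{2p\rho|E_s|/\lambda}\mid\mathcal F_s\big)^{1/p}.
$$
*Moreover, $\sup_{s\ge0}\mathbb EZ_s^m<\infty$ for every $m>0$.*

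**Deduction of Theorem A.** Square the bounds of Theorem 1 and use $(a+b)^2\le2a^2+2b^2$ and
$$
2(1+\sqrt z)^2\le4\big(\tfrac12+\sqrt z+z\big)<\varpi(z).
$$
The last inequality is strict, so Theorem 1 can be applied with a slightly larger $z$. This gives probability strictly greater than $1-e^{-z}$.

**Deduction of Theorem B.** The moment bound is part of Theorem 1. Multiplying the last condition of (3) by $\sqrt{\rho/\lambda}<\frac12$ gives $\mu<1/(16e)<1/40$, so (4) holds. Apply Theorem 2 with $p=\delta/2$. The rate is
$$
\Lambda_*=\gamma-p\rho=\lambda-\tfrac7{10}K-\tfrac7{12}\sqrt{\lambda\rho}\ \ge\ \lambda\big(1-\tfrac7{10}-\tfrac7{24}\big)=\frac\lambda{120}.
$$
Since $\rho\le\frac12\sqrt{\lambda\rho}$, we also have $\Lambda\le\lambda-K-\frac58\sqrt{\lambda\rho}<\Lambda_*$. Hence $\Lambda_*>\max(\Lambda,0)\ge(1-\epsilon)\Lambda$, which proves Theorem B.

Thus no loss $\epsilon$ is needed, the waiting time is explicit, and $Z$ has all moments. The rate $\Lambda_*$ is also always positive, whereas (3) allows $\Lambda<0$ when $K$ is close to $\lambda$.

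## 3. The smoothed norm

By (1), $U=\rho^{-1/2}B'R_2^{-1/2}V$ is a standard Brownian motion in $\mathbb R^n$, independent of $W$. Write $\mathbf W=(W,U)$.

We say that $M=\int\langle h,d\mathbf W\rangle$ has *volatility at most $c_t$* if $|h_t|\le c_t$. Volatility bounds add when martingales are added. The notation $dS\le a\,dt+dM$ means that $S$ is an Itô process with local martingale part $M$ and drift at most $a$.

We use one standard fact. If a continuous local martingale satisfies $\langle M\rangle_t-\langle M\rangle_s\le v$ for a constant $v>0$, then for $\theta,z\ge0$,
$$
\mathbb E\big(e^{\theta(M_t-M_s)}\mid\mathcal G_s\big)\le e^{\theta^2v/2},\qquad
\mathbb P\big(M_t-M_s>\sqrt{2vz}\big)\le e^{-z}. \tag{5}
$$
Indeed, $\exp(\theta M-\frac12\theta^2\langle M\rangle)$ is a positive local martingale, hence a supermartingale. The second bound follows from the first by Markov's inequality with $\theta=\sqrt{2z/v}$.

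**Lemma.** *Let $d\xi_t=\beta_t\,dt+\Sigma_t\,d\mathbf W_t$, where $\langle\xi_t,\beta_t\rangle\le-\frac\lambda2|\xi_t|^2$ and $|\Sigma_t|^2\le u_t$ for a deterministic continuous function $u>0$. For $b>0$, put $G_t=\sqrt{b^2+|\xi_t|^2}-b$. Then $0\le G_t\le|\xi_t|\le G_t+b$ and*
$$
dG_t\le\Big(-\frac\lambda2G_t+\frac{u_t}{2b}\Big)dt+dN_t, \tag{6}
$$
*where $N$ has volatility at most $\sqrt{u_t}$.*

*Proof.* The function $g(x)=\sqrt{b^2+|x|^2}$ lies between $\max(b,|x|)$ and $b+|x|$. It satisfies
$$
\nabla g=\frac xg,\qquad |\nabla g|\le1,\qquad \nabla^2g=\frac Ig-\frac{xx'}{g^3}\preceq\frac Ib,\qquad \frac{|x|^2}g=g-\frac{b^2}g\ge g-b.
$$
Apply Itô's formula to $g(\xi_t)$. ∎

By (2), the lemma applies to $\xi_t=X_t-x_t$ with $u_t=r$.

It also applies to the filtering error. The Riccati equation has the form $\dot P=FP+PF'+R_1$ with $F=J(\hat X)-\frac\rho2P$, so $P_t\succeq0$ by variation of constants. Taking traces gives $\frac d{dt}\operatorname{tr}P\le-\lambda\operatorname{tr}P+r$, and therefore
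$$
|P_t|\le\operatorname{tr}P_t\le\tau_t:=r/\lambda+e^{-\lambda t}\operatorname{tr}P_0. \tag{7}
$$
Substituting $dY$ into the filter equation gives
$$
dE=\big[A(X)-A(\hat X)-\rho PE\big]dt+R_1^{1/2}dW-\sqrt\rho\,P\,dU. \tag{8}
$$
By (2), (7) and $P\succeq0$, the lemma applies to $\xi=E$ with
$$
u_t=r+\rho\tau_t^2. \tag{9}
$$

These bounds also settle well-posedness. The coefficients are locally Lipschitz, so unique strong solutions exist up to explosion, and $x_t$ is global by (2). A martingale of bounded volatility is a.s. bounded on bounded intervals. Hence (6) and (7) exclude explosion, first for $X$ and then for each filter. As strong solutions of equations driven by $Y$, the filters are $(\mathcal F_t)$-adapted.

## 4. Proof of Theorem 1

The tail bounds are trivial at $t=0$. Fix $t>0$, and in the lemma take
$$
v_t=\int_0^te^{-\lambda(t-s)/2}u_s\,ds,\qquad b=\sqrt{v_t/2}.
$$
Integrate (6) with the integrating factor $e^{\lambda s/2}$. Since $b+v_t/(2b)=\sqrt{2v_t}$, we obtain
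$$
|\xi_t|\le e^{-\lambda t/2}|\xi_0|+\sqrt{2v_t}+\int_0^te^{-\lambda(t-s)/2}\,dN_s. \tag{10}
$$
The last term is the terminal value of a martingale on $[0,t]$ with bracket at most $v_t$. By (5), with probability at least $1-e^{-z}$,
$$
|\xi_t|\le e^{-\lambda t/2}|\xi_0|+(1+\sqrt z)\sqrt{2v_t}.
$$
For $\xi=X-x$ we have $\xi_0=0$ and $v_t\le2r/\lambda$. For $\xi=E$, (9) gives $u_s\le r(1+2\mu)+2\rho(\operatorname{tr}P_0)^2e^{-\lambda s}$, so $v_t\le w_t$. This proves both tail bounds.

Conditioning on $\mathcal G_0$, (10) and (5) also give
$$
\mathbb Ee^{\theta|E_t|}\le e^{\theta\sqrt{2w_t}+\theta^2w_t/2}\;\mathbb Ee^{\theta|E_0|}.
$$
This is bounded in $t$, because $w$ is bounded and $E_0$ is Gaussian. The same holds for $\check E=X-\check X$. Finally, $\hat X-\check X=\check E-E$, and $P,\check P$ are bounded by (7). So every moment of $\Delta_t$ is bounded in $t$. ∎

## 5. Proof of Theorem 2

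All times in Steps 1 and 2 are at least $s_0$. The choice of $s_0$ gives $\tau_t\le1.004\,r/\lambda$, hence
$$
\tau_t^2\le1.01\,(r/\lambda)^2. \tag{11}
$$

**Step 1: the growth rate of $\Delta$.** Put $D=\hat X-\check X$ and $Q=P-\check P$. Subtracting the equations of the two filters gives
$$
dD=\big[A(\hat X)-A(\check X)-\rho\check PD+\rho QE\big]dt+\sqrt\rho\,Q\,dU,
\qquad
\dot Q=CQ+QC'+HP+PH',
$$
where $C=J(\check X)-\frac\rho2(P+\check P)$ and $H=J(\hat X)-J(\check X)$. We have $C+C'\preceq-\lambda I$ and $|HP|\le\kappa\tau_t|D|$. Together with (2) and $\check P\succeq0$, this yields
$$
d|D|^2\le\big(-\lambda|D|^2+2\rho|E||D||Q|+\rho|Q|^2\big)dt+2\sqrt\rho\,\langle QD,dU\rangle,
$$
$$
\tfrac d{dt}|Q|^2=2\operatorname{tr}\big(Q(C+C')Q\big)+4\operatorname{tr}(QHP)\le-2\lambda|Q|^2+4\kappa\tau_t|D||Q|.
$$
By (11), $(2\kappa\tau_t)^2\le1.01K^2\le(0.7K)(1.45K)$. By (4), $0.75K\le\lambda-\rho$. The arithmetic–geometric mean inequality therefore gives
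$$
4\kappa\tau_t|D||Q|\le0.7K|D|^2+1.45K|Q|^2\le0.7K\Delta+(\lambda-\rho)|Q|^2.
$$
Add the two differential inequalities and use $2|D||Q|\le\Delta$:
$$
d\Delta_t\le a_t\Delta_t\,dt+\Delta_t\,dL_t,\qquad a_t=-\lambda+0.7K+\rho|E_t|.
$$
Here $dL=2\sqrt\rho\,\Delta^{-1}\langle QD,dU\rangle$, with integrand $0$ where $\Delta=0$. Thus $L$ has volatility at most $\sqrt\rho$.

Let $\Gamma_t=\exp\int_s^t\big(a_\sigma\,d\sigma+dL_\sigma-\frac12d\langle L\rangle_\sigma\big)$, so that $d\Gamma=a\Gamma\,dt+\Gamma\,dL$. By Itô's formula, $\Delta/\Gamma$ has no martingale part and has nonpositive drift. Hence
$$
\Delta_t\le\Delta_s\Gamma_t\le\Delta_s\exp\Big(-(\lambda-0.7K)(t-s)+\rho\int_s^t|E_\sigma|\,d\sigma+L_t-L_s\Big). \tag{12}
$$

**Step 2: the time integral of the error.** Apply the lemma to $E$ with $b=\frac16\sqrt{\lambda/\rho}$. By (9), (11) and (4),
$$
\rho u_t/\lambda^2\le\mu+1.01\mu^2\le1/36,\qquad\text{that is,}\qquad u_t\le\lambda b^2.
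$$
Since $G\ge|E|-b$, inequality (6) gives $dG\le(-\frac\lambda2|E|+\lambda b)\,dt+dN$. Integrate over $[s,t]$, use $G_t\ge0$ and $G_s\le|E_s|$, and multiply by $2\rho/\lambda$:
$$
\rho\int_s^t|E_\sigma|\,d\sigma\le\frac{2\rho}\lambda|E_s|+\frac13\sqrt{\lambda\rho}\,(t-s)+\frac{2\rho}\lambda(N_t-N_s). \tag{13}
$$
The martingale $\frac{2\rho}\lambda N$ has volatility at most $\frac{2\rho}\lambda\sqrt\lambda\,b=\frac13\sqrt\rho$.

**Step 3: conclusion.** Put $M=L+\frac{2\rho}\lambda N$. Inserting (13) into (12) gives, for $t\ge s\ge s_0$, the pathwise bound
$$
\Delta_t\le\Delta_s\exp\Big(\frac{2\rho}\lambda|E_s|-\gamma(t-s)+M_t-M_s\Big). \tag{14}
$$
After time $s_0$, $M$ has volatility at most $\frac43\sqrt\rho\le\sqrt{2\rho}$. Raise (14) to the power $p$ and apply (5) with $v=2\rho(t-s)$:
$$
\mathbb E(\Delta_t^p\mid\mathcal G_s)\le\Delta_s^p\,e^{2p\rho|E_s|/\lambda}\,e^{-p(\gamma-p\rho)(t-s)}.
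$$
Since $\Delta_s$ is $\mathcal F_s$-measurable, conditioning on $\mathcal F_s$ gives the stated estimate.

For $m\ge p$ and any $s\ge0$, Jensen's inequality gives $\mathbb EZ_s^m\le\mathbb Ee^{2m\rho|E_s|/\lambda}$. This is bounded in $s$ by Theorem 1, and the lower moments follow. ∎

**Remark.** The strong law for martingales gives $M_t/t\to0$. So (14) also shows that $\limsup_{t\to\infty}t^{-1}\log\Delta_t\le-\gamma$ almost surely.

## 6. Comparison with the original proof, and credit

The proof in [1] works with the *squared* error, whose martingale part has unbounded volatility. It needs the following:

- a moment theory for quadratic-type processes (Theorem 2.1 and Corollary 2.2);
- $\chi^2$-type Laplace estimates, at fixed times and for time integrals (Propositions 2.3 and 3.1, Theorem 3.2);
- Stirling's formula and an external result to pass from moments to tails (Section 5.1);
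- an auxiliary signal restarted from the filter's position, the bound $x\le\frac14+x^2$, and checks that several exponential moments lie below their integrability thresholds (Lemma 4.1).

The smoothed norm has bounded volatility and obeys a linear inequality, so (5) and (6) replace this whole chain. Integrating (6) with an exponential weight gives concentration. Integrating it without a weight bounds exactly the integral that appears in the growth rate of $\Delta$.

The trace bound (7), the equations for $D$ and $Q$, the stochastic-exponential comparison behind (12), and the form of the prefactor appear in [1]. They are rederived above. Step 1 keeps the spare damping $(\lambda-\rho)|Q|^2$, which [1] discards, and this is what keeps the rate positive.

The function $\sqrt{b^2+|x|^2}$ is a standard Lyapunov function. Obtaining dimension-free tails from a smooth function of the norm is familiar from Pinelis [6]. Bounding a random growth rate by integrating a dissipation inequality is a known device for the stochastic Navier–Stokes equations; see Mattingly [7]. What is added here is to run that device on the smoothed norm, which leaves a single martingale of bounded volatility in (14).
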